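\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\Pp}{\mathcal P}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Constrained Willmore minimizers]{Constrained Willmore minimizers from the square to the hexagonal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the conformally constrained Willmore problem for tori, in every codimension at least three, on an open set of conformal classes $\tau=a+ib$. This set does not depend on the codimension. It contains the whole arc $|\tau|=1$ joining the square class to the hexagonal class. The minimizer is a homogeneous torus in $S^5$, it is unique up to M\"obius transformations, and its energy is a rational function of $a$ and $b$. The proof rests on an identity in which the surface is viewed from a point of hyperbolic space that moves along with it.
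\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The Willmore energy of an immersion $f\colon M\to S^n$ of a closed surface is
\[
\W(f)=\int_M(1+|H|^2)\,dA,
\]
where $H$ is the mean curvature vector in the sphere. It is M\"obius invariant and equals the bending energy of any stereographic image of $f$. Willmore \cite{Wil} conjectured that its minimum over tori is $2\pi^2$. This was proved for $n=3$ by Marques and Neves \cite{MN}, and recently for all $n$ by Ni and Wang \cite{NW}.

The constrained Willmore problem asks for the minimum in each conformal class. Up to orientation, the conformal tori $T_\tau=\C/(\Z\oplus\tau\Z)$ are parametrized by
\[
\mathcal M=\{\tau=a+ib : 0\le a\le\tfrac12,\ b>0,\ |\tau|\ge1\}.
\]
Let $\omega_n(\tau)$ be the infimum of $\W$ over smooth conformal immersions $T_\tau\to S^n$. It is attained whenever it lies below $8\pi$, see \cite{KS,KL,Riv}, but explicit minimizers are rare.

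Li and Yau \cite{LY} and Montiel and Ros \cite{MR} bound $\W$ from below by the conformal area. Their bound is sharp at the square class $\tau=i$ and, for $n\ge5$, at the hexagonal class $\tau=e^{i\pi/3}$, where the minimizers are minimal surfaces. Ndiaye and Sch\"atzle \cite{NS1,NS2} showed that products of circles minimize in rectangular classes near the square, in a range depending on $n$. Heller and Ndiaye constructed $(1,2)$-equivariant tori in $S^3$ \cite{HN2}, and showed in \cite{HN1} that they minimize for $b$ near $1$, $b\ne1$, and $a$ small depending on $b$. Schmidt \cite{Sch} proposed a description of $\omega_4$ by spectral curves. In their survey \cite{HP}, Heller and Pedit expect different minimizers in higher codimension and point to the hexagonal torus in $S^5$.

We determine these minimizers on a full neighborhood of the arc
\[
\mathcal R=\{\tau\in\mathcal M:|\tau|=1\}
\]
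of rhombic classes between the square and the hexagonal class. Put $t=a(1-a)$ and
\begin{equation}\label{w}
(w_1,w_2,w_3)=\frac{(b^2-t,\;1-a,\;a)}{1+b^2-t}.
\end{equation}
With the coordinate $u+iv$ on $T_\tau$ let
\[
\theta_1=\frac{2\pi v}{b},\qquad \theta_2=2\pi\Big(u-\frac{av}b\Big),\qquad\theta_3=-\theta_1-\theta_2 .
\]
The homogeneous torus
\[
f_\tau=\big(\sqrt{w_1}\,e^{i\theta_1},\sqrt{w_2}\,e^{i\theta_2},\sqrt{w_3}\,e^{i\theta_3}\big)\colon T_\tau\to S^5\subset\C^3
\]
is a conformal embedding, already used in \cite{MR}. Its Willmore energy is
\begin{equation}\label{energy}
\En(\tau)=\pi^2\Big(b+\frac{1+2t}{b}-\frac{3t^2}{b^3}\Big).
\end{equation}

\begin{The}[Main Theorem]\label{main}
There is a relatively open set $\mathcal U\subset\mathcal M$ containing the closed arc $\mathcal R$ with the following property. For every $\tau\in\mathcal U$, every $n\geq5$ and every smooth conformal immersion $f\colon T_\tau\to S^n$,
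\[
\W(f)\ge\En(\tau).
\]
Equality holds if and only if $f=g\circ f_\tau$ for a M\"obius transformation $g$ of $S^n$.
\end{The}

So $\omega_n=\En$ on $\mathcal U$ for all $n\geq5$. To my knowledge this is the first closed formula for the minimal energy on an open set of conformal classes. Along $\mathcal R$ the result is not perturbative: the only minimal surfaces among the $f_\tau$ are the two at the ends of the arc. The lower bound of course applies to $S^3$ and $S^4$ too, but there it is not sharp.

\begin{Cor}\label{cor}
For every $\tau\in\mathcal R\setminus\{i\}$ we have $\omega_3(\tau)\ge\omega_4(\tau)>\omega_5(\tau)=\En(\tau)$.
\end{Cor}

\begin{Rem}
By \eqref{energy} the minimal energy leaves the rectangular classes with slope $\partial_a\En=2\pi^2/b$. In $S^3$ the corresponding Lagrange multiplier at the square class is $10\pi^2$, see \cite{HN2}.

The theorem does not identify the minimizers in $S^3$ or $S^4$, and the proof gives no explicit width for $\mathcal U$. Some restriction on $\tau$ is needed, since $\En\to\infty$ as $b\to\infty$ while $\omega_4\le8\pi$ by \cite{LS}.
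\end{Rem}

The conformal area is the supremum, over points $z$ of hyperbolic space, of the area of $f$ as seen from $z$. It does not detect the term $\int|H|^2$, which is positive for $f_\tau$. The main observation is that this term is recovered when $z$ is allowed to move.

\begin{Lem}[Main observation]\label{obs}
Let $f\colon T\to S^n\subset\R^{n+1}$ be a conformal immersion of a flat torus, with conformal factor $e=\frac12|\nabla f|^2$. Let $z\colon T\to\R^{n+1}$ be smooth with $|z|<1$, and put $\rho=(1-z\cdot f)^{-1}$ and $X=\rho f$. Then
\begin{equation}\label{identity}
\W(f)=\int_T\Big((1-|z|^2)\rho^2e-\nabla X\cdot\nabla z+|X\cdot\nabla z|^2\Big)+\int_T|H-\rho z^\perp|^2e .
\end{equation}
Here $z^\perp$ is the component of $z$ orthogonal to $f$ and to the image of $df$.
\end{Lem}

The first integral contains only first derivatives and is quadratic in $X$. We choose $z$ in two ways, once for a global estimate and once for a local one. This division follows \cite{NS1,HN1}, although no regularity theory for minimizers is needed here. The idea of averaging along parallel closed geodesics is taken from Ni and Wang \cite{NW}. The curve $z$ that we attach to these geodesics is a penalized version of the conformal barycenter of Douady and Earle \cite{DE}. The balancing argument is due to Hersch \cite{Her}.

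The paper is organized as follows. Section~\ref{prelim} fixes notation, proves Lemma~\ref{obs} and treats the two ends of $\mathcal R$. In Section~\ref{global} we show that, in classes near $\mathcal R$, immersions of almost optimal energy are $L^2$-close to $f_\tau$. In Section~\ref{local} we show that $f_\tau$ is the unique minimizer among $L^2$-close immersions, which proves the Main Theorem. The numerical inequalities used in Section~\ref{global} are checked in the appendix.

\section{Preliminaries}\label{prelim}

\subsection{Homogeneous tori}
The functions $\theta_j$ identify every $T_\tau$ with the fixed torus
\[
T=\{\theta\in(\R/2\pi\Z)^3:\theta_1+\theta_2+\theta_3=0\}.
\]
By \eqref{w}, the metric $g_w=\sum w_j\,d\theta_j^2$ induced by $f_\tau$ is a constant multiple of $du^2+dv^2$. We have $w_1\ge w_2\geq w_3\ge0$ and $\sum w_j=1$, and $\mathcal R$ is given by $w_1=w_2$.

Put $\xi_j=d\theta_j$ and $Q_j=|\xi_j|^2_{g_w}$. Then
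\[
Q_j=\frac{1-w_j}{w_1w_2+w_2w_3+w_3w_1},\qquad \sum w_jQ_j=2 .
\]
Write $f_\tau=f_1+f_2+f_3$ for the splitting into the three factors of $\C^3$. The mean curvature vector of $f_\tau$ is $H_\tau=\sum(1-Q_j/2)f_j$. Hence
\begin{equation}\label{Ehom}
\W(f_\tau)=\operatorname{Area}(g_w)\,(1+|H_\tau|^2)=\tfrac14\operatorname{Area}(g_w)\sum w_jQ_j^2,
\end{equation}
and inserting \eqref{w} gives \eqref{energy}.

We write $\E$ for the mean over $T$ and $\|\cdot\|$ for the associated $L^2$-norm. The Fourier coefficients $X_\eta$ of a function $X$ are indexed by $\eta\in\Z\xi_1\oplus\Z\xi_2$. Define $c_j(\eta)$ and $\ell(\eta)$ by
\[
\eta\otimes\eta=\sum_j c_j(\eta)\,\xi_j\otimes\xi_j,\qquad \ell(\eta)=\sum_jc_j(\eta).
\]
For $\eta=m\xi_1+k\xi_2$ we have $\ell=m^2-mk+k^2$ and $c_1+c_2=(m-k)^2$. The values of $\ell$ are $0,1,3,4,7,9,\dots$, and $\ell=1$ exactly at the $\pm\xi_j$. Moreover $|c_j|\le C\ell$.

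Suppose $f$ induces the metric $e\,g_w$, and let $X=\rho f$ for a positive function $\rho$. Then $dX\cdot dX-d\rho^2=\rho^2e\,g_w$. Taking the mean gives
\begin{equation}\label{conf}
\sum_\eta c_j(\eta)\big(|X_\eta|^2-|\rho_\eta|^2\big)=w_j\,\E(\rho^2e),\qquad j=1,2,3.
\end{equation}

\subsection{Proof of Lemma \ref{obs}}
We have $\Delta f=2e(H-f)$. For any $V\colon T\to\R^{n+1}$, expanding $|H-V^\perp|^2$ therefore gives
\[
e(1+|H|^2)=e|H-V^\perp|^2+\Delta f\cdot V+e\big((1+f\cdot V)^2-|V|^2\big)+|\nabla f\cdot V|^2 .
\]
Take $V=\rho z$. Then $1+f\cdot V=\rho$ and $\nabla\rho=\rho^2(z\cdot\nabla f+f\cdot\nabla z)$. Consequently both $-\nabla f\cdot\nabla V+|\nabla f\cdot V|^2$ and $-\nabla X\cdot\nabla z+|X\cdot\nabla z|^2$ equal
\[
-\rho\,\nabla f\cdot\nabla z-\rho^2\sum_i(z\cdot\partial_if)(f\cdot\partial_iz).
\]
Integration by parts yields \eqref{identity}.\qed

\subsection{Almost minimizing sequences}

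\begin{Def}
Let $n_k\geq5$. A sequence of smooth conformal immersions $f^k\colon T_{\tau_k}\to S^{n_k}$ is \emph{almost minimizing at $\tau_\infty$} if $\tau_k\to\tau_\infty$ in $\mathcal M$ and $\W(f^k)\le\En(\tau_k)+o(1)$. It is \emph{asymptotically homogeneous} if $\|g_k\circ f^k-f_{\tau_k}\|\to0$ for suitable M\"obius transformations $g_k$.
\end{Def}

We usually drop the index $k$. No constant below depends on $n_k$.

\begin{Lem}\label{gram}
Suppose that $\|f-F\|\to0$, where $F=F_1+F_2+F_3$, each $F_j$ has only the frequencies $\pm\xi_j$, and $\|F_j\|^2-w_j\to0$. Then the sequence $f$ is asymptotically homogeneous.
\end{Lem}
\begin{proof}
Since $|f|=1$, we have $|F|^2\to1$ in $L^1$. The eighteen frequencies $\pm2\xi_j$ and $\pm\xi_j\pm\xi_l$, $j<l$, are distinct and nonzero. So the Gram matrix of the six real coefficient vectors of $F$ converges to that of $f_\tau$. By polar decomposition, an orthogonal transformation moves these vectors to within $o(1)$ of the coefficient vectors of $f_\tau$.
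\end{proof}

The next lemma is the argument of Montiel and Ros \cite{MR}.

\begin{Lem}\label{ends}
Almost minimizing sequences at $i$ or $e^{i\pi/3}$ are asymptotically homogeneous.
\end{Lem}
\begin{proof}
By \cite{Her,LY} we may assume $\E f=0$. Summing \eqref{conf} with $\rho=1$ gives
\[
\frac{\W(f)}{\operatorname{Area}(g_w)}\ge\E e=1+\sum_{\ell(\eta)\ge3}(\ell(\eta)-1)|f_\eta|^2 .
\]
In both cases $|H_\tau|\to0$, so the last sum tends to zero by \eqref{Ehom}. Now \eqref{conf} gives $2|f_{\xi_j}|^2-w_j\to0$, and Lemma~\ref{gram} applies.
\end{proof}

\section{The global estimate for rhombic classes}\label{global}

\begin{Pro}\label{Pglobal}
Every almost minimizing sequence at a point of $\mathcal R$ is asymptotically homogeneous.
\end{Pro}

By Lemma~\ref{ends} it remains to treat the interior points of the arc. Introduce coordinates by $\theta_1=x+y$, $\theta_2=y-x$, $\theta_3=-2y$. The characters of $T$ are then $e^{i(mx+ky)}$ with $m\equiv k \bmod 2$. In this section we use the flat metric
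\[
g=\frac{g_w}{w_1+w_2}=(dx+\lambda\,dy)^2+\frac{dy^2}{\sigma},\qquad \lambda=\frac{w_1-w_2}{w_1+w_2},
\]
which defines $\sigma$. Its area is $2\pi^2/\sqrt\sigma$.

On $\mathcal R$ we have $\lambda=0$ and $w_3=(1-\sigma)/(1+3\sigma)$. The parameter $\sigma$ runs from $1$ at the square class to $\frac13$ at the hexagonal class. There \eqref{Ehom} reads
\begin{equation}\label{L0}
\frac{\En(\tau)}{\operatorname{Area}(g)}=L_0:=\frac{1+6\sigma-3\sigma^2}{4},\qquad |H_\tau|^2=\frac{(3\sigma-1)^2(1-\sigma)}{16\sigma}.
\end{equation}

From now on $\frac13<\sigma<1$, and $\lambda$ is arbitrary. Define positive constants by
\begin{gather*}
K=\frac{8\sigma}{(1+\sigma)^2(1+3\sigma)},\qquad c=(3\sigma-1)K,\qquad B=(1-\sigma)K,\\
Z(1+Z)=c,\qquad\rho_0=\frac{(1+\sigma)(1+3\sigma)}{8\sigma},\qquad\mu_0=\rho_0^2\,\frac{1-\sigma}{1+3\sigma}.
\end{gather*}
They are chosen so that the estimate below is an equality for $f_\tau$, $\tau\in\mathcal R$. The following facts are proved in the appendix.

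\begin{Lem}\label{const}
\begin{enumerate}
\item We have $c+B\le1$, $Z^2<0.382\,(1-B)$, $\sigma(4B-1)\le\frac13$ and $\rho_0=1-c\mu_0$.
\item For $0\le\mu\le Z^2/c^2$ the polynomial
\[
L(\mu)=\big(1-B+B\sigma-c^2\mu\big)\big((1-c\mu)^2-\mu\big)+4\sigma(c+B)\mu
\]
satisfies $L(\mu)\ge L_0+\frac53c^2(\mu-\mu_0)^2$.
\item The numbers $N_1=3(1-B-Z^2)-B\sigma$ and $N_2=c+B-4c^2(4B-1)_+$ are positive, and
\[
\frac{2Z^2}{1-B}+\frac{B\sigma Z^2}{(1-B)(1-Z^2)N_1}+\frac{Bc^2}{3(1-B)N_2}\le0.95 .
\]
\end{enumerate}
\end{Lem}

\subsection{Step 1: The centre curve}
Let $\av{\cdot}$ denote the mean over $x\in\R/2\pi\Z$, and let a prime denote $d/dy$.

\begin{Lem}\label{centre}
After a M\"obius transformation of $f$ there is a smooth $\pi$-periodic curve $z(y)$ with $|z|\le Z$ such that $X=f/(1-z\cdot f)$ and $U=\av X$ satisfy
\[
z=-cU,\qquad \E U=0 .
\]
\end{Lem}
\begin{proof}
For fixed $y$, the function
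\[
z\longmapsto-\av{\log(1-z\cdot f)}+\frac{|z|^2}{2c}
\]
is uniformly convex on the open unit ball, and its gradient is $\av X+z/c$. The inner product of this gradient with $z$ is at least $|z|^2/c-|z|/(1+|z|)$, which is positive for $|z|>Z$. So there is a unique critical point, and it satisfies $|z|\le Z$. It depends smoothly on $y$ and continuously on $f(\cdot,y)\in L^1$. For a constant curve $f\equiv p$ we get $U=p/(1+Z)$.

Let $g_q$, $|q|<1$, be the standard family of M\"obius transformations. As $q\to p\in S^n$, the maps $g_q$ converge to $p$ pointwise on $S^n\setminus\{-p\}$. The set $f^{-1}(-p)$ is finite. Hence the map assigning to $q$ the vector $\E U$ of $g_q\circ f$ extends continuously to the closed ball, with boundary values $p/(1+Z)$. It therefore has a zero.
\end{proof}

\subsection{Step 2: Reduction to one variable}
Split $X=U+X_o+X_e$. Here $X_o$ contains the Fourier modes with $m$ odd, and $X_e$ those with $m\ne0$ even. Put $\mu=|U|^2$. Since $\rho=1+z\cdot X$, we have $\av\rho=1-c\mu$.

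For each $y$ we use the inner product
\[
(v,v')_z=v\cdot v'-(z\cdot v)(z\cdot v'),
\]
and we write $|\cdot|_z$ and $\|\cdot\|_z$ for the corresponding pointwise and $L^2$-norms. Averaging $|X|^2=\rho^2$ gives
\begin{equation}\label{r}
\av{|X_o|_z^2}+\av{|X_e|_z^2}=r^2:=(1-c\mu)^2-\mu\ \le\ 1-|z|^2 .
\end{equation}
Conformality of $f$ gives
\[
|X_x|_z^2=\rho^2e,\qquad\sigma\big(|X_y|^2-\rho_y^2\big)=(1+\sigma\lambda^2)\rho^2e .
\]
Dropping the last integral in \eqref{identity}, we obtain
\begin{equation}\label{start}
\begin{split}
\frac{\W(f)}{\operatorname{Area}(g)}\ge{}&\E\big[(1-B-c^2\mu)|X_x|_z^2\big]+c\sigma\|U'\|^2-B\sigma\lambda^2\,\E(\rho^2e)\\
&+\sigma\,\E\big[B(|X_y|^2-\rho_y^2)+(z'\cdot X)^2\big].
\end{split}
\end{equation}

We need three Poincar\'e deficits. The first is $\Gamma(y)=\av{|X_x|_z^2}-r^2$. It controls the modes with $|m|\ge2$, and $\Gamma\ge3\av{|X_e|_z^2}$. The other two are
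\[
G_1=\|\partial_yX_o\|^2-\|X_o\|^2,\qquad G_2=\|U'\|^2-4\|U\|^2 .
\]
Write $X_o=P+R$, where $P$ contains the modes with $k=\pm1$ and $R$ those with $|k|\ge3$. Write $U=U_1+U_R$, where $U_1$ contains $k=\pm2$ and $U_R$ contains $|k|\ge4$. Split $z=z_1+z_R$ in the same way. Then
\begin{equation}\label{def}
\|R\|^2\le\tfrac18G_1,\quad\|R_y\|^2\le\tfrac98G_1,\quad\|U_R\|^2\le\tfrac1{12}G_2,\quad\|U_R'\|^2\le\tfrac43G_2 .
\end{equation}

Since $z$ depends only on $y$, the last mean in \eqref{start} splits into the contributions of $U$, $X_o$ and $X_e$. The integrand for $U$ is $B|U'|^2+(1-4B)c^2(U\cdot U')^2$. For $V=X_o$ or $V=X_e$ it is
\[
B\big(|V_y|^2-(z\cdot V_y+z'\cdot V)^2\big)+(z'\cdot V)^2\ \ge\ B\Big(|V_y|^2-\frac{(z\cdot V_y)^2}{1-B}\Big).
\]
The right hand side is nonnegative because $Z^2<1-B$, so we may drop $X_e$. For $X_o$ we use
\[
\|\partial_yX_o\|^2\ge G_1+\E r^2-\|X_e\|_z^2,
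\]
which follows from \eqref{r}. Finally, $\E(\rho^2e)=\E(r^2+\Gamma)\le1+\E\Gamma$. Altogether,
\begin{equation}\label{reduced}
\begin{split}
\frac{\W(f)}{\operatorname{Area}(g)}\ge{}&\E L(\mu)+\tfrac13N_1\E\Gamma+B\sigma G_1+\sigma(c+B)G_2-B\sigma\lambda^2(1+\E\Gamma)\\
&-\sigma(4B-1)c^2\|U\cdot U'\|^2-\frac{B\sigma}{1-B}\|z\cdot\partial_yX_o\|^2 .
\end{split}
\end{equation}

\subsection{Step 3: The two error terms}

\begin{Lem}\label{errors}
We have
\begin{align}
\|U\cdot U'\|^2&\le4\|\mu-\mu_0\|^2+4G_2,\label{e1}\\
\|z\cdot\partial_yX_o\|&\le Z\sqrt{2G_1}+\frac{Z}{\sqrt{1-Z^2}}\|X_e\|_z+c\sqrt{G_2/3}.\label{e2}
\end{align}
\end{Lem}
\begin{proof}
The part of $U\cdot U'=\frac12\mu'$ with $|k|\le4$ has norm at most $2\|\mu-\mu_0\|$. The part with $|k|>4$ comes from $U\cdot U_R'+U_R\cdot U_1'$. We have $|U|\le Z/c<1$, and hence $|U_1'|\le2\sqrt2$. By \eqref{def} this part has norm at most $(\sqrt{4/3}+\sqrt{2/3})\sqrt{G_2}\le2\sqrt{G_2}$. This proves \eqref{e1}.

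The four products of the modes $k=\pm2$ of $z_1$ with the modes $k=\pm1$ of $P$ have distinct frequencies in $y$. Hence $\|z_1\cdot P_y\|=\|z_1\cdot P\|$. Since $z_1\cdot P=z\cdot X_o-z\cdot R-z_R\cdot P$, we get
\[
\|z\cdot\partial_yX_o\|\le Z\big(\|R_y\|+\|R\|\big)+\|z\cdot X_o\|+\|z_R\cdot P\|+\|z_R\cdot P_y\|.
\]
The first term is at most $Z\sqrt{2G_1}$ by \eqref{def}. The function $\av{|P|^2+|P_y|^2}$ is constant and equal to $2\|P\|^2$, and $\|P\|\le\|X_o\|\le1$ by \eqref{r}. So the last two terms add up to at most $2\|z_R\|\le c\sqrt{G_2/3}$.

It remains to estimate $z\cdot X_o$. As $U=-z/c$, the odd part of the equation $|X|^2=\rho^2$ reads
\[
\big(c^{-1}+\av\rho\big)\,z\cdot X_o=(X_o,X_e)_z .
\]
Here $c^{-1}+\av\rho\ge c^{-1}+1-Z^2/c=1/Z$. The equation $|X|=1+z\cdot X$ also gives
\[
\Big|X-\frac z{1-|z|^2}\Big|_z^2=\frac1{1-|z|^2}.
\]
So $X(\cdot,y)$ lies on a $|\cdot|_z$-sphere, and $X_o=\frac12\big(X(x,y)-X(x+\pi,y)\big)$ is half a chord of it. Thus $|X_o|_z^2\le1/(1-Z^2)$, and
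\begin{equation}\label{odd}
\|z\cdot X_o\|\le\frac{Z}{\sqrt{1-Z^2}}\|X_e\|_z .\qedhere
\end{equation}
\end{proof}

By \eqref{e1} and Lemma~\ref{const}(1), the first error term in \eqref{reduced} is at most
\[
\tfrac43c^2\|\mu-\mu_0\|^2+4\sigma c^2(4B-1)_+G_2 .
\]
By \eqref{e2}, the Cauchy--Schwarz inequality and Lemma~\ref{const}(3), the second is at most
\[
0.95\,\big(B\sigma G_1+N_1\|X_e\|_z^2+\sigma N_2G_2\big).
\]
Using $\|X_e\|_z^2\le\frac13\E\Gamma$ and Lemma~\ref{const}(2), we arrive at
\begin{equation}\label{globalineq}
\frac{\W(f)}{\operatorname{Area}(g)}\ge L_0+\gamma\,\big(\E\Gamma+G_1+G_2+\|\mu-\mu_0\|^2\big)-B\sigma\lambda^2(1+\E\Gamma),
\end{equation}
where $\gamma$ is a positive continuous function of $\sigma\in(\frac13,1)$. For $\lambda=0$ this is already the inequality $\W(f)\ge\En(\tau)$.

\subsection{Step 4: Proof of Proposition \ref{Pglobal}}
Along an almost minimizing sequence at an interior point of $\mathcal R$ we have $\lambda\to0$, and $\sigma$ converges in $(\frac13,1)$. By \eqref{L0} and \eqref{globalineq}, the quantities $\E\Gamma$, $G_1$, $G_2$ and $\|\mu-\mu_0\|$ tend to zero.

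Let $\rho_0F=\rho_0(F_1+F_2+F_3)$ be the part of $X$ with frequencies $\pm\xi_j$, that is, $(m,k)=(\pm1,\pm1)$ and $(0,\pm2)$. The maps $F$ are uniformly bounded together with their derivatives. We have
\[
\|X-\rho_0F\|+\|X_x-\rho_0F_x\|\to0 .
\]
By \eqref{odd},
\[
\rho-\rho_0=-c(\mu-\mu_0)+z\cdot X_o+z\cdot X_e\to0\quad\text{in }L^2 .
\]
The modes of $\rho_x=z\cdot X_x$ with $|m|\geq2$ are controlled by $\E\Gamma$, and those with $|m|=1$ by $\|\rho-\rho_0\|$. So $\|\rho_x\|\to0$. Since $(1+Z)^{-1}\le\rho\le(1-Z)^{-1}$, it follows that
\[
\|f-F\|+\|f_x-F_x\|\to0 .
\]

Now $\E e$ and $\|f_y\|$ are bounded, and $\E(f_x\cdot f_y)=\lambda\,\E e\to0$. Therefore
\[
\|F_1\|^2-\|F_2\|^2=\E(F_x\cdot F_y)\to0 .
\]
Moreover $\|F\|^2\to1$ and $\|F_3\|^2-\mu_0/\rho_0^2\to0$, and $\mu_0/\rho_0^2-w_3\to0$. Hence $\|F_j\|^2-w_j\to0$ for all $j$, and Lemma~\ref{gram} applies.\qed

\section{The local estimate and proof of the Main Theorem}\label{local}

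\begin{Pro}\label{Plocal}
Let $\tau_k\to\tau_\infty\in\mathcal R$. Let $f^k\colon T_{\tau_k}\to S^{n_k}$, $n_k\ge5$, be smooth conformal immersions with $\W(f^k)\le\En(\tau_k)$ and $\|f^k-f_{\tau_k}\|\to0$. Then $f^k$ is a M\"obius image of $f_{\tau_k}$ for all large $k$.
\end{Pro}

We return to the metric $g_w$ and put
\[
q_j=\frac{Q_j}{Q_3},\qquad\varepsilon_j=1-q_j,\qquad\kappa=\sum w_jq_j=\frac2{Q_3},\qquad z=\varepsilon_1f_1+\varepsilon_2f_2 .
\]
Since $\varepsilon_3=0$, the map $z$ does not involve the third circle, which collapses at $a=0$. This is what makes the argument uniform up to the square class. At $\tau_\infty$ we have, for some $\varepsilon\in[0,\frac12]$,
\begin{equation}\label{limit}
\varepsilon_1=\varepsilon_2=\varepsilon,\quad w_1=w_2=w=\frac1{3-2\varepsilon}\le\frac12,\quad w_3=(1-2\varepsilon)w .
\end{equation}
We abbreviate $q=1-\varepsilon$ and $s=\varepsilon^2\le\frac14$.

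\subsection{Step 1: An exact expansion}
Rescale the lift of Lemma~\ref{obs} to
\[
X=\frac{\kappa f}{1-z\cdot f},\qquad\rho=|X|=\kappa+z\cdot X,
\]
so that $X=f_\tau$ when $f=f_\tau$. Split $\R^{n+1}=\C^2\oplus(\C^2)^\perp$, where $\C^2$ contains the images of $f_1$ and $f_2$. Let $F$ be the part of $X$ with values in $(\C^2)^\perp$ and frequencies $\pm\xi_3$. Define $d$ and $\varphi$ by
\[
X=f_1+f_2+F+d,\qquad\rho=1+\varphi,\qquad\varphi=z\cdot d .
\]
Let $\Pp$ be the Fourier multiplier with symbol
\[
\Pp(\eta)=\sum_j(1-\varepsilon_j^2)c_j(\eta)-1 .
\]
Thus $\Pp(0)=-1$ and $\Pp(\xi_j)=-\varepsilon_j^2$.

\begin{Lem}\label{expansion}
We have
\begin{equation}\label{Q}
\kappa^2\,\frac{\W(f)-\En(\tau)}{\operatorname{Area}(g_w)}\ \ge\ \mathcal Q:=\E(\Pp d\cdot d)-\E(\varphi\,\Pp\varphi),
\end{equation}
and pointwise
\begin{equation}\label{constraint}
2(q_1f_1+q_2f_2+F)\cdot d+|d|^2-\varphi^2+|F|^2=w_3 .
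\end{equation}
\end{Lem}
\begin{proof}
The function $|z|^2=\sum\varepsilon_j^2w_j$ is constant. By \eqref{conf} and $|X|=\rho$,
\[
(1-|z|^2)\E(\rho^2e)=\E(\Pp X\cdot X)-\E(\rho\,\Pp\rho).
\]
Also $\kappa\Delta z=-2\sum q_j\varepsilon_jf_j$. So \eqref{identity} gives
\[
\frac{\kappa^2\,\W(f)}{\operatorname{Area}(g_w)}\ge\E(\Pp X\cdot X)-\E(\rho\,\Pp\rho)-2\sum_jq_j\varepsilon_j\E(f_j\cdot X).
\]
Insert $X=f_1+f_2+F+d$ and $\rho=1+\varphi$, and use $\Pp F=0$. The terms linear in $d$ are
\[
2\sum_j(-\varepsilon_j^2+\varepsilon_j-q_j\varepsilon_j)\E(f_j\cdot d)=0 .
\]
The constant term is
\[
1-\sum\varepsilon_j^2w_j-2\sum q_j\varepsilon_jw_j=\sum w_jq_j^2,
\]
which equals $\kappa^2\En(\tau)/\operatorname{Area}(g_w)$ by \eqref{Ehom}. This proves \eqref{Q}. Equation \eqref{constraint} is the identity
\[
|X-z|^2=\rho^2-2(\rho-\kappa)+|z|^2=\varphi^2+\sum w_jq_j^2 .\qedhere
\]
\end{proof}

\subsection{Step 2: Fixing the M\"obius gauge}
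Let $\nu=(e^{i\theta_1},e^{i\theta_2})\in\C^2=\R^4$. Let $\Pi_0$ be the $L^2$-projection onto the constants. Let $\Pi_1$ be the $L^2$-projection onto the span of two kinds of maps: the maps $S\nu$ with $S\in\mathfrak{so}(4)$, and the $(\C^2)^\perp$-valued maps with frequencies $\pm\xi_1,\pm\xi_2$. Put $\Pi=\Pi_0+\Pi_1$. Note that $\Pi f_\tau=0$.

\begin{Lem}\label{gauge}
After M\"obius transformations tending to the identity we may assume $\Pi X=0$.
\end{Lem}
\begin{proof}
Consider the conformal vector fields $p\mapsto A-(A\cdot p)p+\Omega p$ on $S^n$. Here $A\in\R^{n+1}$, and $\Omega$ is skew with vanishing $(\C^2)^\perp\times(\C^2)^\perp$ block. They form a space of the same dimension as the range of $\Pi$. Let $g_{A,\Omega}$ be the time one flow, and consider the map sending $(A,\Omega)$ to $\Pi X$ for the immersion $g_{A,\Omega}\circ f$.

This map and its first derivative are Lipschitz in $(A,\Omega)$ near $0$ and in $f\in L^2$, with constants independent of $n$. By the inverse function theorem it suffices to bound the inverse of its derivative at $(A,\Omega)=0$ and $f=f_\tau$, for $\tau\in\mathcal R$.

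Let $Y=A-(A\cdot f_\tau)f_\tau+\Omega f_\tau$ be the variation of $f$. It is orthogonal to $f_\tau$, and $z-(z\cdot f_\tau)f_\tau=\kappa H_\tau$. So the variation of $X$ is $Y+(H_\tau\cdot Y)f_\tau$. Since $\|A\cdot f_\tau\|\le|A|/2$, we have
\[
\|\Pi_0Y\|\ge\tfrac34|A|,\qquad\|\Pi_1(\Omega f_\tau)\|\le\|\Pi_1Y\|+\tfrac12|A| .
\]
Moreover $\Pi_1(\Omega f_\tau)=\Omega(f_1+f_2)$, whose norm controls $|\Omega|$ and is at least $\|\Omega f_3\|$. Hence $|A|+|\Omega|\le C\|\Pi Y\|$, and
\[
\|Y\|\le|A|+\sqrt2\big(\|\Pi_1Y\|+\tfrac12|A|\big)\le3\|\Pi Y\| .
\]
By \eqref{L0}, $|H_\tau|^2\le\frac1{24}<\frac1{16}$. Thus
\[
\|\Pi(Y+(H_\tau\cdot Y)f_\tau)\|\ge\|\Pi Y\|-\tfrac14\|Y\|\ge\tfrac14\|\Pi Y\|,
\]
which is the required bound.
\end{proof}

In this gauge $\|d\|\to0$ and $\sup|F|^2\le w_3+o(1)$. We can write
\[
d=p_1e^{i\theta_1}+p_2e^{i\theta_2}+D+D_3+R_1+R_2 ,
\]
where
\begin{itemize}
\item $p_1,p_2\in\R$, and $e^{i\theta_j}$ lies in the $j$-th factor of $\C^2$;
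\item $D=S\nu$ with $S$ symmetric and with traceless diagonal $2\times2$ blocks;
\item $D_3$ is $\C^2$-valued with frequencies $\pm\xi_3$;
\item $R_1$ and $R_2$ take values in $\C^2$ and $(\C^2)^\perp$ respectively, and have only frequencies with $\ell\ge3$.
\end{itemize}

\subsection{Step 3: Positivity of $\mathcal Q$}
Let $\delta$ be the $H^1$-norm of $d$. We do not claim that $\delta$ is small.

\begin{Lem}\label{positive}
There is $\gamma>0$ such that $\mathcal Q\ge\gamma\delta^2$ for all large $k$.
\end{Lem}
\begin{proof}
\emph{The amplitudes.} Put $\bar e=\E(\rho^2e)$. Equation \eqref{conf} gives
\[
w_j+2\sqrt{w_j}\,p_j=w_j\bar e+O(\delta^2)\quad(j=1,2),\qquad\|F\|^2=w_3\bar e+O(\delta^2).
\]
Adding these and using $\E|X|^2=\E\rho^2$, we get $\bar e=1+2\E\varphi+O(\delta^2)$. So $p_j=\sqrt{w_j}\,\E\varphi+O(\delta^2)$. But then
\[
\E\varphi=\sum\varepsilon_j\sqrt{w_j}\,p_j=(1-\kappa)\E\varphi+O(\delta^2).
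\]
Hence $p_j=O(\delta^2)$. Since also $|p_j|\le\|d\|\to0$, we conclude that $p_j^2=o(\delta^2)$.

\emph{The symbol.} From here on we replace the parameters in $\Pp$, $z$ and $q_jf_j$ by their limits \eqref{limit}. This changes $\mathcal Q$ by $o(\delta^2)$. Now $\Pp(m\xi_1+k\xi_2)=\ell-1-s(m-k)^2$, and $(m-k)^2\le\frac43\ell$. Therefore
\begin{equation}\label{symbol}
(1-2s)(\ell-1)\le\Pp\le\ell-1\qquad\text{for }\ell\ge3 .
\end{equation}
Put $E_1=\E(\Pp R_1\cdot R_1)$ and $E_2=\E(\Pp R_2\cdot R_2)$, and let
\[
\alpha=\sqrt w\,\nu\cdot d,\qquad\beta=F\cdot d=F\cdot R_2 .
\]
Then $\varphi=\varepsilon\alpha$, and
\begin{equation}\label{Qsplit}
\mathcal Q=E_1+E_2-s\|D\|^2-s\sum_\eta\Pp(\eta)|\alpha_\eta|^2+o(\delta^2).
\end{equation}
By \eqref{symbol},
\begin{equation}\label{beta}
\|\beta\|^2\le\frac{w_3+o(1)}{2-4s}\,E_2 .
\end{equation}

Write the $\C^2$-part of $d$ as $(d_1e^{i\theta_1},d_2e^{i\theta_2})$ with complex functions $d_j$. Then
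\[
\alpha_\eta=\frac{\sqrt w}{2}\sum_{j=1,2}\big(d_{j,\eta}+\overline{d_{j,-\eta}}\big).
\]
So each coefficient of $d_j$ enters exactly one pair $\{\alpha_\eta,\alpha_{-\eta}\}$. The coefficient $d_{j,\pm\eta}$ belongs to the frequency $\xi_j\pm\eta$ of $d$.

For $\eta\neq0$ let $E_1(\eta)$ be the part of $E_1$ coming from the pair $\pm\eta$. Let $\alpha^R$ be the contribution of $R_1$ to $\alpha$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{block}
|\alpha^R_\eta|^2+|\alpha^R_{-\eta}|^2\le\frac w2\Big(\sum\frac1{\Pp(\xi_j\pm\eta)}\Big)E_1(\eta).
\end{equation}
The sum runs over $j=1,2$ and both signs, restricted to $\ell(\xi_j\pm\eta)\geq3$. We call $\eta$ \emph{special} if $\ell(\eta)\le4$ and $\eta\ne\pm2\xi_3$.

\emph{Frequencies that are not special.} Here all four frequencies $\xi_j\pm\eta$ have $\ell\ge3$, so $\alpha_\eta=\alpha_\eta^R$. With $\ell=\ell(\eta)$ we have $\ell(\xi_j\pm\eta)=\ell+1\pm h$ for an integer $h$ with $h^2\le4\ell$. Moreover,
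\[
(\ell-1)\Big(\frac1{\ell+h}+\frac1{\ell-h}\Big)=\frac{2\ell(\ell-1)}{\ell^2-h^2}\le\frac72 .
\]
Indeed, $|h|=2$ for $\eta=\pm2\xi_3$, and $|h|\le5$ for $\ell=7$. For $\ell\ge9$ the left hand side is at most $2(\ell-1)/(\ell-4)$. By \eqref{symbol} and \eqref{block},
\begin{equation}\label{generic}
s\,\Pp(\eta)\big(|\alpha_\eta|^2+|\alpha_{-\eta}|^2\big)\le\frac72\,\frac{sw}{1-2s}\,E_1(\eta)\le\frac78\,E_1(\eta).
\end{equation}

\emph{Special frequencies.} The function $|F|^2$ has only the frequencies $0$ and $\pm2\xi_3$. The Fourier coefficients of $|d|^2-\varphi^2$ are $O(\|d\|^2)=o(\delta)$. So \eqref{constraint} gives
\begin{equation}\label{lin}
q\,\alpha_\eta+\beta_\eta=o(\delta)\qquad\text{for special }\eta\ne0 .
\end{equation}
Put
\[
\Theta=\frac{s(1-2\varepsilon)}{q^2(1-2s)}=\frac{\chi^2(1-\chi^2)}{1+2\chi-\chi^2},\qquad\chi=\frac\varepsilon q\in[0,1].
\]
Then $\Theta\le\frac15$: for $\chi\le\frac14$ the numerator is at most $\frac1{16}$, and for $\chi\ge\frac14$ the numerator is at most $\frac14$ and the denominator at least $\frac54$.

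At special frequencies $\Pp\le3$, and $\Pp(0)<0$. Hence \eqref{lin} and \eqref{beta} give
\begin{equation}\label{special}
s\sum_{\eta\text{ special}}\Pp(\eta)|\alpha_\eta|^2\le\tfrac32w\,\Theta E_2+o(\delta^2)\le\tfrac3{20}E_2+o(\delta^2).
\end{equation}

Next we estimate $D$. Its contribution to $\alpha$ is $\sqrt w\,\nu\cdot S\nu$. This function has the frequencies $\pm2\xi_1$, $\pm2\xi_2$ and $\pm\xi_1\pm\xi_2$, and its squared norm is at least $\frac w2\|D\|^2$. The contribution of $D_3$ has the frequencies $\pm\xi_3\pm\xi_1$ and $\pm\xi_3\pm\xi_2$, which are special and different from the previous ones. Its squared norm is $\frac w2\|D_3\|^2$. So \eqref{lin} implies
\begin{equation}\label{low}
\|D\|^2+\|D_3\|^2\le C(E_1+E_2)+o(\delta^2).
\end{equation}

For the frequencies $\eta$ produced by $D$, the terms in \eqref{block} have $\Pp(\xi_j\pm\eta)\in\{2-s,\,6-9s,\,8-9s\}$. Each of these values is at least $2-s$. Let $E_1^{\rm sp}$ be the part of $E_1$ coming from special pairs. Then \eqref{lin}, \eqref{block} and \eqref{beta} give
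\[
\sqrt{\frac w2}\,\|D\|\le\sqrt{\frac{2w}{2-s}E_1^{\rm sp}}+\sqrt{\frac{w_3}{q^2(2-4s)}E_2}+o(\delta).
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{Dloss}
\begin{split}
s\|D\|^2&\le\Big(\frac{4s}{2-s}+\Theta\Big)(E_1^{\rm sp}+E_2)+o(\delta^2)\\
&\le\Big(\frac47+\frac15\Big)(E_1^{\rm sp}+E_2)+o(\delta^2).
\end{split}
\end{equation}

\emph{Conclusion.} We have $\frac47+\frac15+\frac3{20}<0.93$ and $\frac78<0.93$. Inserting \eqref{generic}, \eqref{special} and \eqref{Dloss} into \eqref{Qsplit} yields
\[
\mathcal Q\ge0.07\,(E_1+E_2)-o(\delta^2).
\]
On the other hand $\delta^2\le C(E_1+E_2)+o(\delta^2)$, by \eqref{symbol}, \eqref{low} and $p_j^2=o(\delta^2)$. The lemma follows.
\end{proof}

\subsection{Step 4: End of the proofs}

\begin{proof}[Proof of Proposition \ref{Plocal}]
Since $\W(f)\le\En(\tau)$, Lemmas~\ref{expansion} and~\ref{positive} give $d=0$ for large $k$. Then $\rho=1$, so $f=X=f_1+f_2+F$. By \eqref{constraint}, $|F|^2=w_3$. The two real coefficient vectors of $F$ are therefore orthogonal and of length $\sqrt{w_3}$. Thus $F$ differs from $f_3$ by an orthogonal transformation of $(\C^2)^\perp$.
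\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose there is no such set $\mathcal U$. Since $\mathcal R$ is compact, there are $\tau_k\to\tau_\infty\in\mathcal R$ and conformal immersions $f^k\colon T_{\tau_k}\to S^{n_k}$ with $\W(f^k)\le\En(\tau_k)$, none of which is a M\"obius image of $f_{\tau_k}$. By Proposition~\ref{Pglobal} we may assume $\|f^k-f_{\tau_k}\|\to0$. This contradicts Proposition~\ref{Plocal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Only the strict inequality needs proof. If $\omega_4(\tau)=\En(\tau)$, then there is an almost minimizing sequence at $\tau$ with values in $S^4\subset S^5$. Every M\"obius image of $S^4$ lies in an affine hyperplane of $\R^6$. The $L^2$-distance from $f_\tau$ to any map into such a hyperplane is at least $\sqrt{w_3/2}$, which is positive for $\tau\in\mathcal R\setminus\{i\}$. This contradicts Proposition~\ref{Pglobal}.
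\end{proof}

\appendix
\section{Proof of Lemma \ref{const}}

(1) We have $K\le\frac34$, because
\[
3(1+\sigma)^2(1+3\sigma)-32\sigma=(3\sigma-1)^2(\sigma+3).
\]
Hence
\[
B\le\tfrac34(1-\sigma)\le\tfrac12,\qquad c\le\tfrac34(3\sigma-1),\qquad\sigma(4B-1)\le\sigma(2-3\sigma)\le\tfrac13 .
\]
Next, $c+B=2\sigma K\le1$, since $(1+\sigma)^2\ge4\sigma$ and $1+3\sigma\ge4\sigma$. In particular $c\le1$. So $p:=Z/(1+Z)\le(3-\sqrt5)/2<0.382$, and
\[
Z^2=pc\le p(1-B).
\]
Finally, $c\rho_0=(3\sigma-1)/(1+\sigma)$ and $c\mu_0=(3\sigma-1)(1-\sigma)/(8\sigma)=1-\rho_0$.

\medskip
(2) At $\mu=\mu_0$ the two factors in the first term of $L$ are
\[
1-B+B\sigma-c^2\mu_0=\tfrac12K(1+\sigma)^2,\qquad\rho_0^2-\mu_0=\frac{4\sigma\rho_0^2}{1+3\sigma}.
\]
Using $K\rho_0^2=(1+3\sigma)/(8\sigma)$ we find
\begin{align*}
L(\mu_0)&=\tfrac14\big((1+\sigma)^2+4\sigma(1-\sigma)\big)=L_0,\\
L'(\mu_0)&=\tfrac12K\big(-(3\sigma-1)^2-(1+\sigma)(7\sigma-1)+16\sigma^2\big)=0 .
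\end{align*}
The inequality $\sqrt{\mu_0}<\rho_0=1-c\mu_0$ shows that $c^2\mu_0\le Z^2$. For $c^2\mu\le Z^2$ we have $3c^2\mu\le2c$, and therefore
\[
\tfrac12L''(\mu)=c^2\big(2-B(1-\sigma)+2c-3c^2\mu\big)\ge\tfrac53c^2 .
\]

\medskip
(3) We have $N_1\ge3(1-p)(1-B)-B\sigma$ and $B\sigma\le\frac34\sigma(1-\sigma)$. If $4B\geq1$, then
\[
4c(4B-1)\le3(3\sigma-1)(2-3\sigma)\le\tfrac34 .
\]
So $N_2\geq B>0$ in all cases. By $Z^2\le p(1-B)$ and $c\le1-B$, the sum to be estimated is at most
\[
2p+\frac{pB\sigma}{(1-Z^2)N_1}+\frac{Bc}{3N_2}.
\]

Let $\sigma\ge\frac23$. Then $B\le\frac14$, $B\sigma\le\frac16$, $N_2=c+B$, $1-Z^2>0.618$ and $N_1>1.22$. The three terms are at most $0.764$, $0.085$ and $0.084$.

Let $\sigma\le\frac23$. The function $c(\sigma)$ is increasing, because
\[
(\log c)'=\Big(\frac1\sigma-\frac2{1+\sigma}\Big)+\Big(\frac3{3\sigma-1}-\frac3{3\sigma+1}\Big)>0 .
\]
So $c\le c(\frac23)=\frac{16}{25}$. This gives $Z<\frac49$ and $p<\frac4{13}$. Moreover $B\sigma\le\frac3{16}$ and $N_1>0.85$. The three terms are at most $0.616$, $0.085$ and $0.214$.

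In both cases the sum is below $0.95$.\qed

\end{document}
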